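# Breaking the Factor-2 Barrier for the Budgeted Steiner Tree Problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the *budgeted Steiner tree problem* we are given a graph with edge costs and node rewards, and we seek a tree of maximum reward whose cost is within a given budget. The best known approximation ratio is 2. We give a deterministic polynomial-time $(2-\delta)$-approximation for an absolute constant $\delta>0$, without violating the budget.

Our main tool is a theorem that Post and Swamy proved for minimum-latency problems: one can compute a rooted tree whose prize-collecting objective is at least as good as that of any *collection* of rooted paths. Such collections behave well under contraction. This lets us assemble a tree of prescribed size from small pieces of Lagrangian solutions, with almost no loss. We combine this with a moat-growing procedure that improves on the factor 2 of Goemans and Williamson, and with a way of dividing an optimal tree into two overlapping halves.

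## 1 Introduction

Network designers often have a fixed budget and want to serve as much demand as they can. Johnson, Minkoff and Phillips [JMP00] formalized this as the *budgeted Steiner tree problem*. The input is an undirected graph with nonnegative edge costs $c$, nonnegative node rewards, and a budget $B$. The goal is to find a tree of cost at most $B$ that spans the largest total reward. No root is prescribed. A $\beta$-approximation algorithm returns such a tree with at least $1/\beta$ times the optimal reward.

**Our results and techniques.** We prove the following.

**Theorem 1.1.** *There is an absolute constant $\delta>0$ such that the budgeted Steiner tree problem has a deterministic polynomial-time $(2-\delta)$-approximation algorithm.*

To our knowledge, this is the first improvement on the ratio 2 of Paul et al. [PFFSW20]. The constant $\delta$ is minuscule and the degree of the polynomial is very large; we have optimized neither. Our proof does not cover the version with a prescribed root.

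There are three obstacles, and we treat them in turn.

First, moat growing loses a factor of 2 in the prize-collecting problem. In Section 3 we reduce this loss, up to an additive term proportional to the diameter. We interleave moat growing with two operations. One exploits subtrees that lie close together, and the other exploits subtrees that hang sparsely off a long path.

Second, a prize-collecting algorithm gives only a convex combination of two trees, one too small and one too large. In Section 4 we buy a few pieces of both trees and contract them into the root. We compare against a doubled optimal tree, viewed as a path. Each contracted node lets us delete the segment of the path that leads to it. What remains is a collection of rooted paths, which is exactly the benchmark in the theorem of Post and Swamy [PS15]. So we can repeat the process.

Third, a cheaper tree does not by itself give more reward. The usual reduction cuts a tree of cost $2B$ into three feasible subtrees, and three may still be needed at cost $(2-\delta)B$. In Section 5 we remove the central path of an optimal tree. If the parts at its two ends are shallow, Section 4 applies. Otherwise we cover the tree by two overlapping halves whose costs sum to at most $2B$, approximation errors included.

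**Related work.** The ratio for the budgeted problem went from $5+\epsilon$ [JMP00] to $4+\epsilon$ [Lev04] and then to 2 [PFFSW20]; an erratum to the last paper concerns its rooted version. The companion problem of spanning $k$ nodes at minimum cost, $k$-MST, has a $(2+\epsilon)$-approximation [AK06] and a 2-approximation [Gar05]. Both rest on the algorithm of Goemans and Williamson [GW95]. Prize-collecting Steiner tree has a 1.7994-approximation [AGHJM24], but that guarantee also scales the penalties, so it does not suit Lagrangian relaxation.

Several ingredients come from earlier work. Contracting small Steiner components goes back to Zelikovsky [Zel93], and has recently been combined with moat growing for Steiner forest [AGHJM25, GT25]. Our deletion of path segments is in the spirit of the bridge lemma [BGRS13] and its uses in routing [BFMS25, FM25]. Lemma 2.3 applies the layering method of Blum et al. [BCKLMM07] to trees.

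## 2 Preliminaries

We work in the metric closure of the input graph and allow distance zero. We write $n$ for the number of nodes and $|T|$ for the number of nodes of $T$.

We may assume that every reward is 1. For a small constant $\epsilon_0$, replace a node of reward $w_v$ by $\lfloor nw_v/(\epsilon_0w_{\max})\rfloor+1$ co-located copies. This changes the scaled reward of any tree by at most an $\epsilon_0$ fraction of the optimum. By replicating further, we may assume that the optimum is a multiple of any fixed integer.

We use Garg's 2-approximation for rooted $k$-MST [Gar05] and the next two results. The first is derived from a bidirected LP through the arborescence packing of Bang-Jensen, Frank and Jackson [BFJ95].

**Theorem 2.1** ([PS15, Theorem 3.2]). *Given a metric, a root $r$ and penalties $\pi\ge0$, one can compute in polynomial time a tree $T\ni r$ such that, for every collection $\mathcal C$ of paths starting at $r$,*
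$$c(T)+\pi(V\setminus V(T))\le \sum_{P\in\mathcal C}c(P)+\pi\Big(V\setminus\bigcup_{P\in\mathcal C}V(P)\Big).$$

**Theorem 2.2** ([CGRT03]; see also [BCKLMM07, CKP12]). *Fix $\epsilon>0$. Given $s,t,k$, one can compute in polynomial time a tree that contains $s$, $t$ and at least $k$ nodes. Its cost is at most $1+\epsilon$ times the length of a shortest $s$–$t$ path through $k$ nodes.*

We need a version whose error depends only on the excess of the path. It is proved in Appendix A.

**Lemma 2.3.** *Fix $\epsilon>0$. Given nodes $s\ne t$ and $z$, a node set $U$ and an integer $k$, let $L$ be the length of a shortest $s$–$t$ walk that visits $z$ and $k$ nodes of $U$. One can compute in polynomial time a tree containing $s,t,z$ and at least $k$ nodes of $U$, of cost at most $L+\epsilon(L-c(s,t))$.*

**Fact 2.4.** *A tree whose edges have weight at most $\xi$ can be split into edge-disjoint subtrees of weight at most $3\xi$, all but one of which have weight at least $\xi$.*

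To see this, take a deepest node whose subtree weighs at least $\xi$. Cut off its child branches until their total weight first reaches $\xi$, and repeat.

## 3 Prize-collecting trees

We prove the following theorem. Throughout this section, $O(\cdot)$ hides absolute constants.

**Theorem 3.1.** *There is a constant $\delta_1\in(0,1)$ with the following property. Given a metric of diameter $\Delta$ and prizes $p\ge0$, one can compute in polynomial time a tree $T$ such that, for every tree $T^*$,*
$$p(V(T))-c(T)\ \ge\ p(V(T^*))-(2-\delta_1)c(T^*)-O(\Delta).$$

The algorithm transforms a *state* $(c,p)$. A state consists of nonnegative costs on the complete graph, not necessarily metric, and nonnegative prizes. The *value* of a connected subgraph is its prize minus its cost.

A *cluster* is a component of the zero-cost edges. It is *active* if it has positive prize. Before each step, we move the prize of each active cluster to one of its nodes, called its *terminal*. Let $d$ denote shortest-path distance. Let $\mathrm{St}(Y)$ be the minimum cost of a tree containing $Y$, which is computable in polynomial time for bounded $|Y|$ [DW71].

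Set $\varepsilon=10^{-6}$, $m=8(1+1/\varepsilon)$, $K=4^m$ and $q=10^5K$. A step of duration $Z$ uses the following operations.

- **Shortcut.** For all nodes $a,b$ and all sets $Y$ of between 1 and $q$ terminals, compute
$$\max\Big\{3Z,\ \max_{v\in Y}d(v,a),\ \max_{v\in Y}d(v,b),\ \mathrm{St}(Y\cup\{a,b\})-p(Y)\Big\}.$$
Simultaneously lower each $c(a,b)$ to the least such quantity, if that is smaller.
- **Grow.** For $Z$ time units, lower each edge between distinct clusters at a rate equal to the number of active clusters among its ends. In each active cluster, the lowest-numbered node with positive prize *pays*: its prize drops at rate 2. Let $w_v\le\min\{p_v,2Z\}$ be the total paid by $v$.
- **Refund.** Choose a maximal family of disjoint sets $Y$ of at most $q$ terminals with $w(Y)\ge\mathrm{St}(Y)+3Z$. Here $\mathrm{St}$ refers to the costs at the start of Grow. For each chosen $Y$, set all costs within $Y$ to zero and add $Z$ to the prize of one node of $Y$.

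A *plain* step is Grow alone. An *enhanced* step is Shortcut, Grow, Refund. An edge lowered by Shortcut costs at least $3Z$, so it does not reach zero during Grow. Hence clusters and payments during Grow are the same in both kinds of step.

---

**Algorithm 1.**

P1. Perform a plain step of duration $t_0=\Delta/n$.

P2. For $i=0,1,\dots$, choose $t_{i+1}\in\{2^jt_i: m<j\le 2m\}$, and perform a plain or enhanced step of duration $t_{i+1}-t_i$. Stop after the first step with $t_i\ge\Delta$. That step is plain.

P3. Take a cluster of maximum prize in the final state, and lift it to the input by Lemma 3.2.

Try all choices in P2, and return the best tree.

---

There are $O(\log n)$ steps with $O(1)$ choices each, and each Grow has $O(n)$ events. So the running time is polynomial.

**Analysis.** Lemma 3.2 shows that no value is lost in lifting. Lemma 3.3 shows that a well-placed enhanced step makes progress against a given tree. We then show that enough steps can be well placed.

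**Lemma 3.2.** *A connected subgraph of the state after a step can be turned, in polynomial time, into a connected subgraph of at least the same value in the state before the step.*

*Proof.* Moving prizes within clusters is undone by adding zero-cost edges.

To undo Shortcut, process the lowered edges of the subgraph one at a time. Let $(a,b)$ be such an edge, lowered because of $Y$. If the current subgraph misses $Y$, replace the edge by a cheapest tree on $Y\cup\{a,b\}$. The cost rises by at most $p(Y)$, and the prize rises by at least $p(Y)$. Otherwise the subgraph contains some $v\in Y$. Delete the edge. If this disconnects the subgraph, add a shortest path from $v$ to whichever of $a,b$ lies in the other component. This does not increase the cost.

We undo Grow and Refund together. Let $Y_1,\dots,Y_\ell$ be the refunded sets met by the given subgraph, and let $Y$ be their union. Let $(c_t,p_t)$ be the state at time $t$ of Grow, modified so that edges within each $Y_i$ cost zero. Let $T_Z$ be the given subgraph, extended by such edges to contain $Y$. Going backward in time, we construct connected subgraphs $T_t\supseteq Y$ with
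$$p_t(V(T_t)\setminus Y)-c_t(T_t)\ \ge\ p_Z(V(T_Z)\setminus Y)-c_Z(T_Z)-2\ell(Z-t).\tag{1}$$

Let $(t,t')$ be an interval in which the clusters and their activity do not change. Call the components formed by these clusters and the sets $Y_i$ *groups*. A group is *live* if it contains an active cluster or meets $Y$.

Contract the groups and take a spanning tree of the image of $T_{t'}$. Repeatedly prune leaves that are not live; they carry no prize. Let $T_t$ consist of the remaining tree edges and all nodes of the remaining groups, joined by zero-cost edges.

Suppose $a$ live groups remain. Their degrees sum to at most $2a$, since the other groups are not leaves. So the cost at time $t$ exceeds the cost at time $t'$ by at most $2a(t'-t)$. At least $a-\ell$ live groups are active clusters disjoint from $Y$. Each of these has $2(t'-t)$ more prize at time $t$ than at time $t'$. This proves (1).

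Finally, replace the zero-cost edges within each $Y_i$ by a cheapest tree on $Y_i$. Since $p_0(Y_i)-\mathrm{St}(Y_i)\ge p_Z(Y_i)+3Z$, this covers both the term $2\ell Z$ in (1) and the refunds. ∎

A *benchmark* in a state is a set $X$ of active clusters together with a connected subgraph $H$ that meets each of them. Its *potential* is $\Phi=2c(H)-p(X)$. At the start of a step, we identify $X$ with its terminals and take $H$ to be a tree containing them.

During Grow, a cluster is *marked* at time $t$ if it contains a node of $X$ whose cluster has been active throughout $[0,t]$. Let $\nu(t)$ be the number of marked clusters, which is nonincreasing. Put $\Theta=\int_0^Z\nu(t)\,dt$ and $W=w(X)\le2\Theta$.

The clusters marked at time $Z$ have total prize at least $p(X)-W$. Also, $H$ crosses every marked cluster whenever there are at least two, so $c(H)$ drops by at least $\Theta-Z$. Thus the marked clusters and $H$ form a new benchmark, with potential
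$$\Phi'\le\Phi-2\Theta+2Z+W\le\Phi+2Z.\tag{2}$$
We use this benchmark after every plain step.

**Lemma 3.3.** *Let $\delta_2=1/(2\cdot10^4q)$. Suppose $Z|X|\le K\Theta$ and $Z(\nu(Z)+1)\le\varepsilon\Theta$. After an enhanced step there is a benchmark $(X',H')$ with $|X'|\le|X|$, prize at least $p(X)-2\Theta$, and potential $\Phi'\le\Phi-\delta_2\Theta+2Z$.*

*Proof.* If $W\le\Theta$, then (2) suffices. So assume $W>\Theta$.

Choose one node of $X$ in each cluster marked at time $Z$, or one node of $H$ if there is no such cluster. Call these $s$ nodes *anchors*; then $Zs\le\varepsilon\Theta$. Let $M$ be the minimal subtree of $H$ containing the anchors, and let $h=c(H)-c(M)$.

Nodes of $X$ pay for $W/2$ units of cluster growth, which we divide into three kinds.

- Clusters containing an anchor account for at most $Zs$ units.
- Clusters missing $M$ are crossed by an edge of $H\setminus M$, so they account for at most $h$ units.
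- The other clusters meet $M$ but contain none of its leaves, so $M$ crosses each at least twice. Say they account for $b$ units.

Thus $W/2\le\varepsilon\Theta+h+b$. Using $M$ with the marked clusters lowers the potential by at least $2h+4b-W$. If this is at least $2\varepsilon\Theta$, we are done. Otherwise the two inequalities give $b\le2\varepsilon\Theta$, and hence
$$W-2h\le6\varepsilon\Theta,\qquad h\le0.51\,W.\tag{3}$$

Split $M$ at its anchors and branch nodes into at most $2s$ paths, and assign each node of $M$ to one path containing it. Divide each path into half-open intervals of length $\lambda=30Z$. A *cell* is the set of assigned nodes in one interval, if that set is nonempty.

For a cell $I$, consider its nodes and the subtrees of $H\setminus M$ hanging from them. Let $Y_I$ be the nodes of $X$ among these, let $w_I=w(Y_I)$ be the *weight* of $I$, and let $h_I$ be the cost of the subtrees. Call $I$ *cheap* if $h_I\le\frac23w_I$. By (3), cheap cells have total weight at least $W/5\ge\Theta/5$. There are two cases.

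*Case 1: cheap cells with $w_I<12\lambda$ have total weight at least $\Theta/10$.* Discard those that are among the first or last 13 cells of their path, and those with $|Y_I|>q$ or $w_I=0$. The discarded weight is at most $12\lambda(52s+|X|/q)<0.03\,\Theta$.

For a remaining cell $I$, let $a$ and $a'$ be the first nodes of the cells 13 places before and after it. Both are at distance at least $12\lambda$ along $M$ from every node of $I$. Let $L=c(M[a,a'])\ge24\lambda$. Since $p(Y_I)\ge w_I$,
$$\mathrm{St}(Y_I\cup\{a,a'\})-p(Y_I)\le L+h_I-w_I\le L-w_I/3.$$
For $v\in Y_I$, both $d(v,a)$ and $d(v,a')$ are at most $h_I+L-12\lambda\le L-4\lambda\le L-w_I/3$. Also $3Z\le L-4\lambda$. So after Shortcut, $c(a,a')\le L-w_I/3$.

Cells whose positions on a path are congruent modulo 26 give edge-disjoint subpaths $M[a,a']$. These subpaths have no anchor or branch node in their interior. Take the best residue class, and replace its subpaths by the edges $(a,a')$. This saves at least $0.07\,\Theta/78$. By (3), the resulting tree and the marked clusters lower the potential by at least
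$$2h-W+0.14\,\Theta/78\ge10^{-3}\Theta.$$

*Case 2: cheap cells with $w_I\ge12\lambda$ have total weight at least $\Theta/10$.* For such a cell, $Y_I$ is spanned by a tree of cost at most $h_I+\lambda\le\frac34w_I$. Place each payment $w_v\le2Z$ as a weight on a zero-cost pendant edge, and apply Fact 2.4 with $\xi=\lambda$.

The parts of weight at least $\lambda$ have total weight at least $\frac{11}{12}w_I$. The parts whose cost exceeds $0.9$ times their weight have total weight at most $\frac56w_I$. So weight at least $w_I/12$ lies in parts whose terminal sets $Y$ satisfy $w(Y)\le3\lambda$ and $w(Y)-\mathrm{St}(Y)\ge0.1\lambda=3Z$.

Over all cells there are at least $\Theta/(10800Z)$ such sets, and they are disjoint. At most $|X|/q\le\Theta/(10^5Z)$ of them have more than $q$ terminals. By maximality, each of the others meets a refunded set. A refunded set meets at most $q$ of them. Hence refunds totalling at least $\delta_2\Theta$ go to sets that meet $X$.

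Keep $H$, and let $X'$ consist of the clusters that contain a marked cluster or one of these refunded sets. Each contains a node of $X$, so $|X'|\le|X|$. The bound on $\Phi'$ follows from (2). ∎

*Proof of Theorem 3.1.* Start with the benchmark formed by $T^*$ and the active clusters that it meets. Let $p_0\ge p(V(T^*))$ be its prize and $\Phi_0=2c(T^*)-p_0$ its potential. We describe good choices for P2.

Let $X_i$ be the benchmark set at time $t_i$, and put $u_i=t_i|X_i|$. Then $u_0\le\Delta$. Let $\nu_i(t)$, for $t\ge t_i$, count the marked clusters when Grow is run indefinitely from time $t_i$.

Choose $t_{i+1}$ to minimize $t\,\nu_i(t)$ among the $m$ candidates, and let $\Theta_i=\int_{t_i}^{t_{i+1}}\nu_i$. Make step $i$ enhanced if it is not the last step and
$$u_i\le\Theta_i,\qquad t_{i+1}(\nu_i(t_{i+1})+1)\le\varepsilon\Theta_i.$$
Lemma 3.3 then applies, and $u_{i+1}\le Ku_i\le K\Theta_i$.

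Suppose step $i$ is plain and not last. Then $\nu_{i+1}$ agrees with $\nu_i$ from time $t_{i+1}$ on, and $t_{i+2}\ge4^mt_i$. Since $t\,\nu_i(t)\le2\int_{t/2}^t\nu_i$, the choice of $t_{i+1}$ gives
$$u_{i+1}\le\frac2m\int_{t_i}^{4^mt_i}\nu_i\le\frac2m(\Theta_i+\Theta_{i+1}).$$
Since the step was not enhanced, $\Theta_i\le u_i+(u_{i+1}+t_{i+1})/\varepsilon$.

All costs are at most $\Delta$. So a node whose cluster stays active for $\Delta$ time units then lies in the cluster $V$. Hence the last step has $\Theta_i\le u_i+t_{i+1}$, and it ends with at most one active cluster.

Let $S=\sum_i\Theta_i$, and let $E$ be the same sum over enhanced steps only. Since $\sum_it_i=O(\Delta)$, the bounds above give
$$\sum_iu_i\le\Delta+\tfrac4mS+KE,\qquad S\le E+(1+1/\varepsilon)\sum_iu_i+O(\Delta).$$
By the choice of $m$, it follows that $S=O(E+\Delta)$.

Let $p_{\rm end}$ be the prize of the final benchmark, and put $G=\Phi_0+p_{\rm end}$. The final potential is at least $-p_{\rm end}$. So (2) and Lemma 3.3 give $G\ge\delta_2E-O(\Delta)$. Also $p_{\rm end}\ge p_0-2S-2\Delta$, so $2c(T^*)\le G+2S+2\Delta$. Combining these with $S=O(E+\Delta)$ yields $G\ge\delta_1c(T^*)-O(\Delta)$ for a constant $\delta_1\in(0,1)$. By Lemma 3.2, the output has value at least $p_{\rm end}=p_0-2c(T^*)+G$. ∎

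## 4 From prize-collecting trees and paths to trees of a given size

We now use Theorem 2.1 to control the number of nodes spanned.

**Theorem 4.1.** *There are constants $\delta_0\in(0,1)$ and $C$ with the following property. Suppose all nodes lie within distance $\rho$ of a root $r$. Let $\mathrm{OPT}$ be the minimum cost of a rooted tree with $k$ nodes. One can compute in polynomial time a rooted tree with at least $k$ nodes and cost at most $(2-\delta_0)\mathrm{OPT}+C\rho$.*

Let $\Lambda\in[2\,\mathrm{OPT},4\,\mathrm{OPT}]$ be twice the cost of Garg's solution. Let $\eta>0$ be a small constant, fixed later; in this section $O(\cdot)$ does not depend on $\eta$. If $\rho\ge\eta^3\Lambda$, Garg's solution suffices with $C=\eta^{-3}$. So assume $\rho<\eta^3\Lambda$.

We maintain a set $S\ni r$ of nodes that have already been connected, and write $k'=k-|S|$. We compute trees in the metric obtained by contracting $S$ into the root. There, each edge costs at most $2\rho\le\eta^2\Lambda$. We split such a tree into *pieces* by Fact 2.4 with $\xi=\eta^2\Lambda$. *Buying* a piece $P$ adds its nodes to $S$, at a price of at most $c(P)+\rho$.

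Suppose that for every $\mu\ge0$ we can compute a rooted tree $T$ with
$$c(T)-\mu|V(T)\setminus S|\le L'-\mu k',\tag{4}$$
where $0\le L'\le2\Lambda$. For $\mu=0$ we can take the trivial tree. For $\mu=3\Lambda$ the tree has at least $k'$ new nodes. Binary search to precision $\rho/n$ gives trees $T_1,T_2$ with $k_1<k'\le k_2$ new nodes. Choose $a+b=1$ with $ak_1+bk_2=k'$. Averaging (4) gives
$$a\,c(T_1)+b\,c(T_2)\le L'+\rho.\tag{5}$$

---

**Algorithm 2.** Start with $S=\{r\}$.

Q1. Perform $1+R$ rounds, for a constant $R$, stopping early if $|S|\ge k$. In each round, compute $T_1,T_2$ as above and buy $O(\eta^{-2})$ of their pieces. Use Theorem 3.1 for (4) in the first round, and Theorem 2.1 in the later rounds.

Q2. Reach $k$ nodes by running Garg's algorithm with $S$ contracted.

Try all choices of pieces, and return the cheapest result.

---

**Analysis.** A *family* is a collection of paths that start in $S$. By shortcutting, we may assume that the paths are otherwise disjoint from $S$ and from each other. The family *covers* its nodes outside $S$. We show that buying part of a tree makes the same fraction of any family unnecessary.

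**Lemma 4.2.** *Let $\mathcal C$ be a family of cost at most $3\Lambda$ that covers $X$. Let $T$ be a tree computed for $S$ or for a subset of $S$. Let $0\le y\le x\le1$ with $x\,c(T)\le3\Lambda$. We can buy $O(\eta^{-2})$ pieces of $T$, enlarging $S$ to $S'$, so that some family $\mathcal C'$ for $S'$, covering $X'\subseteq X$, satisfies:*

1. *the price paid is at most $x\,c(T)+O(\eta)\Lambda$;*
2. *$c(\mathcal C')\le(1-y)c(\mathcal C)+O(\eta)\Lambda$;*
3. *$|S'\setminus(S\cup X)|\ge x\,|V(T)\setminus(S\cup X)|$;*
4. *$|X\setminus(S'\cup X')|\le y\,|X\setminus V(T)|$.*

*Proof.* Whenever a path of $\mathcal C$ has accumulated cost $\eta\Lambda$, restart it by replacing its next edge with an edge from $r$. This adds $O(\rho/\eta)=O(\eta^2)\Lambda$ to the cost. Each path now costs $O(\eta)\Lambda$.

Assign each non-root node of $T$ to the piece containing its parent edge. Cut the paths at the nodes of $T$ into *segments*. *Dropping* a segment deletes its edges and the nodes that they enter. We may drop a segment that ends at a node assigned to a bought piece, because the rest of its path then starts in $S'$. We may also drop a final segment that ends outside $T$. In either case, only nodes of $X\setminus V(T)$ are lost.

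Buy outright every piece whose segments cost more than $\eta\Lambda$ in total. There are $O(1/\eta)$ such pieces, of total price $O(\eta)\Lambda$. Now make the following random choices.

- Each other piece is bought with probability $x$. With probability $y$, it is bought and all its segments are dropped.
- Each remaining segment is dropped with probability $y$.

The tree has at most $1+c(T)/(\eta^2\Lambda)$ pieces, so their prices sum to at most $(1+\eta)c(T)+\rho$. Hence the four bounds hold in expectation.

The price, the number of new nodes bought, the cost dropped and the number of nodes lost are four linear functions of the choice probabilities. Pass to a basic feasible solution that preserves these four values. Then at most four choices remain random. For those, buy the piece, if there is one, and drop nothing. This can only help items 3 and 4. It adds $O(\eta)\Lambda$ to items 1 and 2.

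All pieces but one cost at least $\eta^2\Lambda$, so $O(\eta^{-2})$ pieces are bought. ∎

**Lemma 4.3.** *Suppose a family of cost at most $L\le2\Lambda$ covers $k'$ nodes, and $T_1,T_2$ satisfy (5). Let $0<\gamma\le1/2$. One round can pay at most $(\gamma+2\gamma^2)L'+O(\eta)\Lambda$ and leave a family of cost at most $(1-\gamma+\gamma^2)L+O(\eta)\Lambda$ that covers the number of nodes still needed.*

*Proof.* Truncate the family so that it covers a set $X$ of exactly $k'$ nodes, and let $U=S\cup X$. Apply Lemma 4.2 to $T_2$ with $x=\gamma b/(1-\gamma)$ and $y=\gamma b$. Then apply it to $T_1$ with $x=y=\gamma a$. The cost bounds follow from (5) and from $(1-\gamma a)(1-\gamma b)\le1-\gamma+\gamma^2$.

Suppose the first application buys $g$ nodes outside $U$. Then $(1-\gamma a)g\ge\gamma b\,|V(T_2)\setminus U|$. The number of nodes that are bought or covered changes by at least
$$g-\gamma b\,|X\setminus V(T_2)|+\gamma a\big(|V(T_1)\setminus U|-g\big)-\gamma a\,|X\setminus V(T_1)|.$$
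Since $|V(T_j)\setminus U|-|X\setminus V(T_j)|=k_j-k'$, this is at least $\gamma b(k_2-k')+\gamma a(k_1-k')=0$. ∎

*Proof of Theorem 4.1.* Doubling an optimal tree gives an initial family of cost $L\le2\,\mathrm{OPT}$. Apply Theorem 3.1 with all prizes equal to $\mu$, and connect $r$ to the result. This gives (4) with $L'=(2-\delta_1)\mathrm{OPT}+O(\rho)$.

Use Lemma 4.3 with $\gamma=\delta_1/12$ in the first round. The price paid plus the cost of the remaining family is at most
$$(2-\gamma\delta_1+6\gamma^2)\mathrm{OPT}+O(\eta)\Lambda=(2-\delta_1^2/24)\mathrm{OPT}+O(\eta)\Lambda.$$

In each later round, the current family is a collection of rooted paths in the contracted metric. So Theorem 2.1 gives (4) with $L'$ equal to the cost of that family. Use Lemma 4.3 with a small constant $\beta$ in place of $\gamma$. The price paid so far plus the cost of the family grows by $O(\beta^2+\eta)\Lambda$. The cost of the family shrinks by a factor of $1-\beta/2$, up to an additive $O(\eta)\Lambda$.

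After $R=\lceil(2/\beta)\ln(1/\beta)\rceil$ such rounds, the family costs $O(\beta+R\eta)\Lambda$. Step Q2 costs at most twice that. The total is at most
$$(2-\delta_1^2/24)\mathrm{OPT}+O(\beta\ln(1/\beta)+R\eta)\Lambda.$$
Choose $\beta$ and then $\eta$ small enough, and set $\delta_0=\delta_1^2/48$. ∎

## 5 A $(2-\delta)$-approximation algorithm for budgeted Steiner tree

We now prove Theorem 1.1. Let $\theta\le\delta_0/(16+2C)$ be a power of $1/2$. Let $\epsilon$ be a sufficiently small constant multiple of $\theta$, with $1/\epsilon$ an integer. We use Lemma 2.3 with this $\epsilon$. In this section $O(\cdot)$ does not depend on $\theta$ or $\epsilon$.

---

**Algorithm 3.**

B1. For all nodes $u_1,u_2$ with $e:=B-c(u_1,u_2)\ge0$, and all $k$, do the following. Set $c(u_1,u_2)$ to zero and recompute distances. Apply Theorem 4.1 to the ball of radius $\theta e$ around $u_1$. Add the edge $(u_1,u_2)$ to the result.

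B2. For all nodes $s\ne t$, $s'\ne t'$ and $z$, and all positive integers $k,k'$, do the following for $i=1,2,\dots$ as long as $k'$ nodes lie outside $Q_1\cup\dots\cup Q_{i-1}$.

- Use Lemma 2.3 with ends $s',t'$ and third node $s'$ to find a tree containing $k'$ of those nodes. Let $Q_i$ be a set of $k'$ such nodes in this tree.
- Use Lemma 2.3 with ends $s,t$ and third node $z$ to find a tree containing $k$ nodes outside $Q_i$, if there are that many.
- Join the two trees by the edge $(z,s')$.

B3. Among these subgraphs, take one of cost at most $B$ with the most nodes. Return a spanning tree of it.

---

**Analysis.** Let $T^*$ be an optimal tree, with $N$ nodes. We first record what B2 achieves. The repetition in B2 deals with overlap between the two trees.

**Lemma 5.1.** *Let $M$ and $J$ be disjoint node sets with $|M|\le N$ and $|J|=\alpha N>0$ even. Suppose an $s$–$t$ walk of length $L$ visits $z$ and $M$, and an $s'$–$t'$ walk of length $L'$ visits $J$. Then B2 produces a subgraph with at least $|M|+\alpha^2N/8$ nodes, of cost at most*
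$$L+L'+c(z,s')+\epsilon(L-c(s,t))+\epsilon(L'-c(s',t')).$$

*Proof.* Take $k'=|J|/2$. Consider the iterations at whose start at least $k'$ nodes of $J$ lie outside the earlier sets $Q_i$. In these iterations, the first tree costs at most $L'+\epsilon(L'-c(s',t'))$. Together, their sets $Q_i$ contain more than half of $J$.

We claim that one of these sets has at least $\alpha^2N/8$ nodes outside $M$. This is clear if some $Q_i$ has $|J|/4$ nodes outside $M$. Otherwise each has more than $|J|/4$ nodes in $M$, so there are at most $4/\alpha$ of them. Then one of them contains at least $(|J|/2)/(4/\alpha)=\alpha^2N/8$ nodes of $J$.

For that $i$, take $k=|M\setminus Q_i|$. The two trees have at least $|M|+|Q_i\setminus M|$ nodes. (If $M\subseteq Q_i$, take $k=1$ only when needed; in our application $|M|>|J|$, so $k\ge1$.) ∎

Root $T^*$ at a centroid. Call an edge *heavy* if more than $(\frac12-\theta)N$ nodes lie below it. There cannot be three disjoint subtrees of this size, and no child subtree of the root contains two. So the root and the heavy edges form a path $P$, possibly a single node. Let $u_1,u_2$ be its ends.

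A *branch* is a component of $T^*-V(P)$ together with its edge to $P$. Each branch has at most $(\frac12-\theta)N$ nodes. The nodes $u_1,u_2$ and the branches attached to them contain at least $(1-2\theta)N$ nodes.

The *depth* of a node $v$ is its distance to $P$ in $T^*$, and $\bar v$ denotes the node of $P$ where $v$ attaches. Put $e=B-c(u_1,u_2)$ and $h=c(T^*)-c(P)$. Then
$$\big(c(P)-c(u_1,u_2)\big)+h\le e.\tag{6}$$

**Lemma 5.2.** *If every node in a branch at $u_1$ or $u_2$ has depth at most $\theta e$, then B1 finds a feasible tree with at least $(\frac12+\theta)N$ nodes.*

*Proof.* These branches and the zero-cost edge $(u_1,u_2)$ form a tree rooted at $u_1$. It has cost at most $e$, depth at most $\theta e$, and at least $(1-2\theta)N$ nodes.

Order its nodes cyclically by first visit on an Euler tour. By averaging, some $k=(\frac12+\theta)N$ consecutive nodes lie on a subwalk of length at most $2e(\frac12+3\theta)$. Join both ends of this subwalk to the root along the tree. The resulting closed walk uses each of its edges at least twice. So these $k$ nodes lie in a rooted subtree of cost at most $(\frac12+4\theta)e$.

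Theorem 4.1 therefore returns a tree of cost at most $(2-\delta_0)(\frac12+4\theta)e+C\theta e\le e$. Adding the edge $(u_1,u_2)$ keeps the cost within $B$. ∎

Define $\kappa_0=\theta$ and $\kappa_{j+1}=\kappa_j^2/64$. Let $\kappa^*=\kappa_{1/\epsilon}$. By Section 2, we may assume that all the numbers $\kappa_jN$ used below are even integers.

**Lemma 5.3.** *If some node $\ell$ in a branch at $u_1$ or $u_2$ has depth more than $\theta e$, then B2 finds a feasible tree with at least $(\frac12+\kappa^*)N$ nodes.*

*Proof.* Say the branch is attached at $u_2$. Take a depth-first walk of $T^*$ from $u_1$ to $\ell$ that enters this branch last. It traverses the $u_1$–$\ell$ path once and every other edge twice. For a subwalk, its *side length* is the length that it spends outside $P$. The whole walk has side length at most $2h-\theta e$.

A subwalk from $v$ to $v'$ has length at most $c(P[\bar v,\bar v'])+2h$. Also, $c(v,v')\ge c(\bar v,\bar v')-2h$. By (6), its length exceeds $c(v,v')$ by at most $4e$. So for subwalks, the error terms in Lemma 5.1 are $O(\epsilon)e$.

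Number the nodes by first visit, and delimit subwalks by first visits. Let $x_j$ and $y_j$ be the nodes numbered $(\frac12-\kappa_j)N$ and $(\frac12+\kappa_j)N$. None of them lies in the last branch.

For $0\le j<1/\epsilon$, the subwalks from $x_j$ to $x_{j+1}$ and from $y_{j+1}$ to $y_j$ occupy disjoint portions of the walk. So for some $j$, these two subwalks have total side length at most $2\epsilon e$. Call them the *left piece* and the *right piece*, and put $x=x_{j+1}$ and $y=y_{j+1}$.

Let $h_1$ be the side length of the *prefix* of the walk ending at $x$. Let $h_2$ be the side length of the *suffix* starting at $y$.

The $x$–$y$ path in $T^*$ first ascends toward $P$, to a node $z_1$. It then possibly follows $P$, to a node $z_2$, and finally descends to $y$. Let $g_\uparrow$ and $g_\downarrow$ be the lengths of the ascent and the descent. The subwalk from $x$ to $y$ contains this path, so
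$$h_1+h_2+g_\uparrow+g_\downarrow\le2h-\theta e.\tag{7}$$

The prefix visits $z_1$, since $z_1$ lies on the path from $u_1$ to $x$. The suffix visits $z_2$, since $y$ is not in the last branch and the walk returns from $y$ to $P$.

We apply Lemma 5.1 in two ways.

*The prefix and the right piece, joined by $(z_1,y)$.* The joining edge costs at most $c(P[\bar x,\bar y])+g_\downarrow$. The prefix, this bound and the piece use disjoint portions of $P$. So the cost is at most $c(P)+h_1+g_\downarrow+O(\epsilon)e$.

*The suffix and the reversed left piece, joined by $(z_2,x)$.* In the same way, the cost is at most $c(P)+h_2+g_\uparrow+O(\epsilon)e$.

In each application, $M$ consists of the nodes first visited on the prefix, or first visited after $y$. The set $J$ consists of the nodes first visited on the piece, other than its first node in the original direction. Thus $|M|=(\frac12-\kappa_{j+1})N>|J|$ and $\alpha=\kappa_j-\kappa_{j+1}\ge\kappa_j/2$. Both subgraphs therefore have at least
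$$\Big(\tfrac12-\kappa_{j+1}+\kappa_j^2/32\Big)N=\Big(\tfrac12+\kappa_{j+1}\Big)N\ge\Big(\tfrac12+\kappa^*\Big)N$$
nodes. By (7), their costs sum to at most $2c(P)+2h-\theta e+O(\epsilon)e$. For $\epsilon$ small enough, this is at most $2c(T^*)\le2B$. So one of them is feasible. ∎

*Proof of Theorem 1.1.* Algorithm 3 runs in polynomial time. One of Lemmas 5.2 and 5.3 applies, so it collects at least a $\frac12+\kappa^*$ fraction of the optimum for unit rewards. Take $\epsilon_0=\kappa^*/2$ in the reduction of Section 2. For general rewards, the algorithm then collects at least a $\frac12+\kappa^*/2$ fraction of the optimum. ∎

## Appendix A: Proof of Lemma 2.3

Replace each node of $U$ by $n+1$ co-located copies, and add $n^3$ further copies of $z$. Ask for $k(n+1)+n^3$ nodes. Any tree with this many nodes contains $z$ and $k$ nodes of $U$. So it suffices to treat the case where all nodes count and only $s,t$ are required. We may then take the optimal walk to be a simple path, of length $L$.

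Order the nodes by distance from $s$, with $s$ first. Call an edge of the path a *bridge* if it is the only path edge that joins some initial segment of this order to its complement. Deleting the bridges leaves subpaths that lie in disjoint intervals of the order, and the path visits these intervals in increasing order.

For a path edge $f=uv$, let $\Delta_f=|c(s,u)-c(s,v)|$. Let $\chi(y)$ be the number of path edges that cross distance level $y$. Then
$$L-c(s,t)=\sum_f(c_f-\Delta_f)+\int_0^\infty\big(\chi(y)-\mathbf 1[y<c(s,t)]\big)\,dy.$$
All summands and the integrand are nonnegative. A non-bridge edge crosses only levels with $\chi(y)\ge2$, and there the integrand is at least $\chi(y)/2$. Hence the non-bridge edges have total length at most $2(L-c(s,t))$.

For every interval of the order, every pair of end nodes in it and every node count, run Theorem 2.2 on that interval with accuracy $\epsilon/2$. Also allow single nodes, at cost zero. A dynamic program over the order finds the cheapest chain of such trees, in disjoint intervals and joined by direct edges, that runs from $s$ to $t$ and has enough nodes. The chain corresponding to the optimal path costs at most $L+\frac\epsilon2\cdot2(L-c(s,t))$. ∎
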